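# The cokernel of a partial coaction is a comodule: a short proof of the Saracco–Vercruysse globalization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saracco and Vercruysse proved that every geometric partial comodule over a flat coalgebra in an abelian monoidal category is globalizable. We give a short proof from the definitions. The cokernel of the partial coaction $\rho\colon X\to X\bullet H$ is an ordinary quotient comodule of $X\otimes H$, and the globalization is the kernel of the quotient map. The same observation describes geometric partial comodules over any coalgebra, and it leads to an example showing that flatness cannot be dropped.

## 1. Introduction

Geometric partial comodules were introduced by Hu and Vercruysse [HV] as a common framework for partial actions and coactions. Saracco and Vercruysse defined their globalizations and gave a general existence criterion [SV1, Theorem 3.5]. They then proved the following result [SV2, Theorem 3.5].

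**Theorem (Saracco–Vercruysse).** *Let $\mathcal C$ be an abelian monoidal category. Let $H$ be a coalgebra in $\mathcal C$ that is left flat, meaning that $-\otimes H$ preserves equalizers. Then every geometric partial $H$-comodule is globalizable.*

As in [SV2], the tensor product is additive in each variable. We assume no exactness beyond the flatness of $H$.

**The known proof.** The proof in [SV2] is the only one I know; the later categorical globalization theorems in [KK] and [CP] concern different notions of partial action. For a partial comodule $X\xrightarrow{\rho}X\bullet H\xleftarrow{\pi}X\otimes H$, the parts of [SV2] needed for the theorem are these.

1. Form the pullback $T$ of $\rho$ and $\pi$. Show that it equalizes $\rho\otimes H$ and $(\pi\otimes H)(X\otimes\Delta)$. This uses a lemma on bicartesian squares, pasting of pullbacks, and an auxiliary endomorphism of $T$ that is shown to be the identity (Lemma 3.1, Proposition 3.2).
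2. Identify $T$ with the equalizer of that pair in $\mathcal C$ (Proposition 3.2).
3. Use flatness to identify this with the equalizer in comodules (Proposition 3.4).
4. Apply the bicartesian lemma in the other direction, and conclude by the general criterion of [SV1] (Corollary 3.3).

**What is new.** We work with a quotient of $X\otimes H$ in place of the subobject $T$. One use of the pushout defining $(X\bullet H)\bullet H$ shows that $\operatorname{coker}\rho$ is an ordinary comodule. The globalization $Y$ is then given by an exact sequence of comodules
$$0\longrightarrow Y\longrightarrow X\otimes H\longrightarrow \operatorname{coker}\rho\longrightarrow 0 .$$
Its universal property comes from that of a kernel, and its pushout property is an explicit formula. The proof needs no pullbacks, no bicartesian lemma, no comparison of limits and no globalization criterion. It uses no result of [HV], [SV1] or [SV2].

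I keep two ideas of Saracco and Vercruysse: looking for $Y$ inside the cofree comodule $X\otimes H$, and using flatness to restrict the coaction to it.

Section 2 recalls the definitions, and Section 3 is the complete proof. Section 4 gives two by-products that I have not seen in the literature. They are not needed for the theorem.

## 2. Definitions

Write $G=-\otimes H$, $\Delta_A=A\otimes\Delta$ and $\varepsilon_A=A\otimes\varepsilon$. A *comodule* always means an ordinary (global) right $H$-comodule. For a comodule $(Z,\delta_Z)$ and a morphism $f\colon Z\to X$ in $\mathcal C$, put
$$f^\sharp=Gf\circ\delta_Z\colon Z\to GX .$$
Recall that $(GX,\Delta_X)$ is cofree. That is, $f\mapsto f^\sharp$ is a bijection from morphisms $Z\to X$ to colinear morphisms $Z\to GX$, with inverse $y\mapsto\varepsilon_Xy$.

Consider a cospan
$$X\xrightarrow{\ \rho\ }Q\xleftarrow{\ \pi\ }GX$$
with $\pi$ an epimorphism. Form

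- the pushout $Q\xrightarrow{a}P\xleftarrow{q}GQ$ of $\pi$ and $G\rho$;
- the pushout $Q\xrightarrow{a'}P'\xleftarrow{q'}GQ$ of $\pi$ and $G\pi\circ\Delta_X$.

In [SV2] the objects $Q$, $P$, $P'$ are written $X\bullet H$, $(X\bullet H)\bullet H$, $X\bullet(H\bullet H)$. The cospan is a **geometric partial comodule** if it satisfies two axioms.

- *Counitality.* There is $e\colon Q\to X$ with $e\rho=1_X$ and $e\pi=\varepsilon_X$.
- *Geometric coassociativity.* There is an isomorphism $\theta\colon P'\to P$ with $\theta q'=q$ and $\theta a'\rho=a\rho$.

The proof uses the second axiom only through the morphism $b=\theta a'\colon Q\to P$, which satisfies
$$b\pi=q\circ G\pi\circ\Delta_X,\qquad b\rho=a\rho. \tag{1}$$

For a comodule $Z$, a morphism $f\colon Z\to X$ is a **morphism of partial comodules** if $\pi f^\sharp=\rho f$. A **globalization** of $X$ is a comodule $Y$ with a morphism $p\colon Y\to X$ satisfying the following conditions [SV2, Definition 2.3].

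- **(GL1)** $p$ is a morphism of partial comodules.
- **(GL2)** For every comodule $Z$, the map $\eta\mapsto p\eta$ is a bijection from colinear morphisms $Z\to Y$ to morphisms of partial comodules $Z\to X$.
- **(GL3)** The cospan $(\rho,\pi)$ is a pushout of $X\xleftarrow{p}Y\xrightarrow{p^\sharp}GX$ in $\mathcal C$.

## 3. The proof

Fix a geometric partial comodule $X$. Let $k\colon Q\to C$ be the cokernel of $\rho$, and consider the epimorphism
$$c=k\pi\colon GX\to C .$$

**Lemma.** *There is a coaction $\gamma\colon C\to GC$ for which $c$ is colinear. This does not require $H$ to be flat.*

*Proof.* Since $Gk\circ G\rho=0$, the pushout $P$ gives $t\colon P\to GC$ with $tq=Gk$ and $ta=0$. By (1), $tb\rho=ta\rho=0$, so $tb=\gamma k$ for some $\gamma\colon C\to GC$. By (1) again,
$$\gamma c=tb\pi=tq\circ G\pi\circ\Delta_X=Gc\circ\Delta_X. \tag{2}$$
By (2), the comodule axioms for $\gamma$ follow from those for $\Delta_X$ on cancelling the epimorphism $c$. ∎

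**Proof of the Theorem.** Let $\kappa\colon Y\to GX$ be the kernel of $c$, and put $p=\varepsilon_X\kappa$.

*The coaction on $Y$.* By flatness, $G\kappa$ is the kernel of $Gc$. By (2), $Gc\circ\Delta_X\kappa=\gamma c\kappa=0$. Hence $\Delta_X\kappa=G\kappa\circ\delta$ for a unique $\delta\colon Y\to GY$. The comodule axioms for $\delta$ follow from those for $\Delta_X$ on cancelling the monomorphisms $\kappa$ and $GG\kappa$. Thus $\kappa$ is colinear, and so $p^\sharp=\kappa$. Since $G\kappa$ is monic, a morphism $\eta$ from a comodule to $Y$ is colinear exactly when $\kappa\eta$ is.

*(GL1) and (GL2).* Let $Z$ be a comodule and $f\colon Z\to X$ a morphism. Since $e\rho=1$, the morphism $\rho$ is monic and hence is the kernel of $k$. So $cf^\sharp=0$ if and only if $\pi f^\sharp=\rho x$ for some $x\colon Z\to X$. Applying $e$ forces $x=\varepsilon_Xf^\sharp=f$. Therefore
$$f\text{ is a morphism of partial comodules}\iff cf^\sharp=0 .$$
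The colinear morphisms $Z\to GX$ killed by $c$ are exactly the composites $\kappa\eta$ with $\eta\colon Z\to Y$ colinear, and $\eta$ is unique. By cofreeness, $\kappa\eta$ corresponds to $f=\varepsilon_X\kappa\eta=p\eta$. This proves (GL2), and $\eta=1_Y$ gives (GL1).

*(GL3).* Suppose $f\colon X\to W$ and $g\colon GX\to W$ satisfy $fp=g\kappa$, that is, $(g-f\varepsilon_X)\kappa=0$. The epimorphism $c$ is the cokernel of its kernel $\kappa$, so $g-f\varepsilon_X=hc$ for some $h\colon C\to W$. Then
$$m=fe+hk\colon Q\to W$$
satisfies $m\rho=f$ and $m\pi=f\varepsilon_X+hc=g$. It is the only such morphism because $\pi$ is epic. ∎

**Remarks.**

1. The morphism $p$ is epic. Indeed, if $fp=0$, take $g=0$ in the last step. Then $m\pi=0$, so $m=0$ and $f=m\rho=0$.
2. The monoidal structure enters only through $G$. The definitions and the proof apply verbatim to any left exact comonad on an abelian category.

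## 4. What happens without flatness

The Lemma has a converse. Together they replace geometric coassociativity by ordinary colinearity.

**Proposition.** *Let $H$ be any coalgebra in $\mathcal C$. Up to isomorphism of cospans, the geometric partial comodule structures on $X$ are exactly the cospans*
$$X\xrightarrow{\ (1,0)\ }X\oplus C\xleftarrow{\ (\varepsilon_X,\,c)\ }GX ,$$
*where $(C,\gamma)$ is a comodule, $c\colon GX\to C$ is colinear, and $(\varepsilon_X,c)$ is epic.*

*Proof.* For a geometric partial comodule, $e$ splits $\rho$, so $(e,k)\colon Q\to X\oplus C$ is an isomorphism. It carries $\rho$ to $(1,0)$ and $\pi$ to $(\varepsilon_X,c)$. The morphism $c$ is colinear by the Lemma.

Conversely, take a cospan $(\rho,\pi)$ of the stated form, and let $e$ and $k$ be the projections of $Q=X\oplus C$. Counitality is clear. Under $GQ=GX\oplus GC$ we have
$$G\rho=(1,0),\qquad G\pi\circ\Delta_X=(1,\gamma c).$$
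The pushout of the epimorphism $\pi$ along a morphism is the cokernel of the restriction of that morphism to $\ker\pi$. Since $c$ vanishes on $\ker\pi$, we may take
$$q=q'=\pi\oplus1\colon GX\oplus GC\to Q\oplus GC .$$
The other legs are then $a=(1,0)$ and $a'=(1,\gamma k)$. Since $k\rho=0$, we have $a\rho=a'\rho$, so $\theta=1$ works. ∎

**Example (flatness cannot be dropped).** In abelian groups, let
$$H=\mathbb Zg\oplus\mathbb Zx\oplus(\mathbb Z/2)y,$$
with $\varepsilon(g)=1$, $\varepsilon(x)=\varepsilon(y)=0$ and
$$\Delta g=g\otimes g,\qquad \Delta x=g\otimes x+x\otimes g,\qquad \Delta y=g\otimes y+y\otimes g .$$
Take $X=\mathbb Z$, so that $GX=H$. Take $C=\mathbb Z/4$, with
$$c(g)=2,\quad c(x)=1,\quad c(y)=0,\qquad \gamma(n)=n\otimes(g+2x).$$
Both $\gamma c$ and $(c\otimes H)\Delta$ send $g$, $x$, $y$ to $2\otimes g$, $\;1\otimes g+2\otimes x$, $\;0$ respectively. As $c$ is surjective, $C$ is a comodule and $c$ is colinear. The map $\pi=(\varepsilon,c)\colon H\to\mathbb Z\oplus\mathbb Z/4$ is also surjective. By the Proposition, $X$ is a geometric partial comodule.

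We show that no comodule $M$ with a map $p\colon M\to\mathbb Z$ satisfies both (GL1) and (GL3). Write the coaction of $M$ as
$$\delta(z)=z\otimes g+s(z)\otimes x+z'\otimes y,$$
where $s\in\operatorname{End}(M)$ and $z'\in M$ is determined modulo $2M$. Condition (GL1) gives $cp^\sharp=0$, that is,
$$2p(u)+p(su)\equiv0\pmod 4\qquad\text{for all }u\in M. \tag{3}$$

Fix $z\in M$. The $x\otimes x$ and $x\otimes y$ components of coassociativity give $s^2=0$ and $sz'=2w$ for some $w\in M$. Then $2p(sw)=p(s^2z')=0$ in $\mathbb Z$, so $p(sw)=0$. Taking $u=w$ in (3) gives $p(sz')=2p(w)\equiv0\pmod4$. Taking $u=z'$ now shows that $p(z')$ is even.

Hence the $y$-coordinate $\varphi\colon H\to\mathbb Z/2$ satisfies $\varphi p^\sharp=0$. If (GL3) held, the pair $(0,\varphi)$ would induce a factorization of $\varphi$ through $\pi$. This is impossible, since $\pi(y)=0$ and $\varphi(y)=1$. So $X$ is not globalizable.

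## References

[CP] F. Calderón and H. Pinedo, *Globalization of partial Hopf actions in braided monoidal categories*, arXiv:2612.06807.

[HV] J. Hu and J. Vercruysse, *Geometrically partial actions*, Trans. Amer. Math. Soc. **373** (2020), 4085–4143. arXiv:1805.04652.

[KK] M. Khrypchenko and F. Klock, *Partial monoid actions on objects in categories with pullbacks and their globalizations*, arXiv:2309.11300.

[SV1] P. Saracco and J. Vercruysse, *Globalization for geometric partial comodules*, J. Algebra **602** (2022), 37–59. arXiv:2001.07669.

[SV2] P. Saracco and J. Vercruysse, *Geometric partial comodules over flat coalgebras in Abelian categories are globalizable*, J. Pure Appl. Algebra **228** (2024), 107502. arXiv:2107.07299. Statement numbers refer to the arXiv version.
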